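\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remk}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\nog}{\vartriangleright}
\newcommand{\noge}{\trianglerighteq}
\newcommand{\fin}{\hspace*{\fill}$\triangle$}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of steady state amplification\\ in feedforward networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
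\maketitle

\begin{abstract}
\noindent
We give a short proof of the classification, due to von der Gracht, Nijholt and Rink, of generic one-parameter steady state bifurcations in feedforward networks. Up to sign, the equation of a critical cell is convex in the state of that cell, and all its small solutions obey one estimate that is uniform in the inputs. A single induction over the cells then yields existence, uniqueness, non-existence and asymptotics of branches. It covers both signs of the parameter, and critical as well as non-critical maximal cells. No variable is rescaled and no discriminant is computed. A network with four cells shows that the non-degeneracy hypothesis of the classification cannot be removed.
\end{abstract}

\section*{Introduction}

\paragraph{Summary of main results.}
We consider homogeneous networks with asymmetric inputs whose only directed cycles are self-loops. At a fully synchronous steady state each cell contributes one eigenvalue to the linearization, and the cell is called \emph{critical} if that eigenvalue is zero. Our purpose is an elementary proof of the following theorem of von der Gracht, Nijholt and Rink \cite{GNR}.

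\begin{theorem*}[Lemma~\ref{lem:root}, Theorem~\ref{thm:main} and Corollary~\ref{cor:max}]
Consider a generic one-parameter steady state bifurcation from a fully synchronous state in a feedforward network with $m$ maximal cells. If the maximal cells are critical, there are exactly $2^m$ branches. They lie on one side of the bifurcation point and have the form $x_p=D_p|\lambda|^{1/2}+\OO(|\lambda|)$.

Otherwise, every branch has a unique \emph{root subnetwork} $B$, which is synchronous and surrounded by critical cells. Unless an explicit recursion for the coefficients $D_p$ degenerates, each cell $p\notin B$ satisfies
\[ x_p=D_p|\lambda|^{2^{-\mu_p}}+\OO\big(|\lambda|^{2^{1-\mu_p}}\big), \]
where $\mu_p+1$ is the largest number of critical cells outside $B$ on a path from $B$ to $p$. The same recursion decides which branches exist, and for which sign of $\lambda$.
\end{theorem*}

\noindent
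The proviso on the recursion is a weaker form of the conditions (L) and (SN) assumed in \cite{GNR}. Remark~\ref{rem:dict} matches our statements with the original ones, including all coefficients.

\paragraph{Some examples.}
The argument can be seen in the chain
\[ \dot x_p=f(x_p,x_{p+1},\lambda)\quad(p=1,2,3),\qquad \dot x_4=f(x_4,x_4,\lambda), \]
with $f(x,y,\lambda)=x^2-\lambda x-y$. A small steady state has $x_4=0$, and the equation of cell $3$ then factors, with solutions $0$ and $\lambda$. Take $x_3=\lambda>0$. The convex function $f(\cdot,y,\lambda)$ is negative at $0$ when $y>0$, so it has exactly one zero of each sign. The size of these zeros can be read from $x^2=y+\lambda x$. Thus $x_2\approx\pm\lambda^{1/2}$. The positive choice gives $x_1\approx\pm\lambda^{1/4}$, and the negative choice leaves no real value for $x_1$. We show that the same reasoning works for general $f$ and general feedforward networks. The only new phenomenon is that several inputs can cancel. In Section~\ref{sec:ex} we exhibit a network that forces such a cancellation, a possibility left open in \cite[Remark~3.25]{GNR}.

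\paragraph{Background.}
Rink and Sanders obtained iterated square roots in chains of any length \cite[Theorem~2.3]{RS}. Soares adapted their technique to layered networks \cite{So}. The general case was treated in \cite{GNR}, where root subnetworks and the recursion used below were introduced. That result is in turn the basis for the treatment of higher-dimensional cells in \cite{GNR2}. We know of no other proof of the general case.

The method of \cite{RS,GNR} is to insert the expansions already found into the equation of the next critical cell, rescale its state by the expected power of $\lambda$, and apply the implicit function theorem. In \cite{GNR}, eight lemmas solve the equation of one cell in different situations, four of them by rescaling. A further lemma evaluates a discriminant that involves the second-order term of the synchronous branch. The branches are assembled by nested inductions, and their completeness is argued separately.

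A rescaling only finds solutions of the expected size, so completeness calls for an a priori bound. We start from such a bound, treating the inputs as independent variables, and observe that it makes the rescaling unnecessary. The bound gives the asymptotics of every solution, and convexity counts the solutions (Lemma~\ref{lem:cell}). We then label steady states by signs, so that constructing the branches and excluding all others become the same induction. Rescaling also gives smoothness in a fractional power of $|\lambda|$, as in \cite{RS}. This is not part of the theorem and we do not pursue it.

The use of convexity near a fold is of course classical. We avoid the discriminant by dividing out the known synchronous solution. This is the device of Crandall and Rabinowitz \cite{CR}, and it is used for chains in \cite{RS}. No result of the papers above is needed in our proofs.

\paragraph{Structure of the article.}
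Sections~\ref{sec:pr} and~\ref{sec:ff} fix notation and hypotheses. Section~\ref{sec:bi} contains the proof of the theorem, and Section~\ref{sec:ex} the example. The appendix settles a supplementary point, namely that cells outside the root subnetwork are generically not synchronous with it.

\section{Preliminaries: homogeneous networks}
\label{sec:pr}

A \emph{homogeneous network with asymmetric inputs} is a finite set $C$ of cells together with a set $\Sigma$ of maps $C\to C$ that contains the identity $\Id$. As in the bifurcation theorems of \cite{GNR}, each cell has a state $x_p\in\RR$. A smooth function $f\colon\RR^\Sigma\times\RR\to\RR$ defines the system
\begin{equation}
\label{eq:net}
\dot x_p=f\big((x_{\sigma(p)})_{\sigma\in\Sigma},\lambda\big),\qquad p\in C.
\end{equation}
The \emph{loop-type} of $p$ is $\LL_p=\{\sigma\in\Sigma\mid\sigma(p)=p\}$. By the \emph{inputs} of $p$ we always mean the cells $\tau(p)$ with $\tau\notin\LL_p$. A \emph{subnetwork} is a set of cells that contains the inputs of all its elements. A \emph{path} is a sequence of cells, each of which is an input of the next. We write
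\[ a_\sigma=\partial_\sigma f(0,0),\quad \ell=\partial_\lambda f(0,0),\quad f_{\sigma\tau}=\tfrac12\partial_\sigma\partial_\tau f(0,0),\quad f_{\sigma\lambda}=\partial_\sigma\partial_\lambda f(0,0), \]
and $|\cdot|$ denotes the maximum norm.

\section{Feedforward networks}
\label{sec:ff}

We assume that the network is \emph{feedforward}: no path visits a cell twice. Write $q\noge p$ if there is a path from $q$ to $p$, and $q\nog p$ if in addition $q\ne p$. Then $\noge$ is a partial order. Its maximal elements are the cells without inputs, that is, those with $\LL_p=\Sigma$. All inductions over cells run downwards in this order.

In a numbering compatible with the order, the Jacobian matrix of \eqref{eq:net} is triangular at every point. At the origin its diagonal entries are $\alpha_p=\sum_{\sigma\in\LL_p}a_\sigma$. A cell is \emph{critical} if $\alpha_p=0$. We make the following bifurcation and genericity assumptions throughout.
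\begin{itemize}
\item[(B)] $f(0,0)=0$, and there is a critical cell.
\item[(G)] All critical cells have the same loop-type $\LL$, and $A:=\sum_{\sigma,\tau\in\LL}f_{\sigma\tau}\neq0$. If $\LL=\Sigma$, then $\ell\ne0$. If $\LL\ne\Sigma$, then $E\neq 0$, where
\[ D:=-\frac{\ell}{\sum_{\sigma\in\Sigma}a_\sigma},\qquad E:=\sum_{\sigma\in\LL}\Big(f_{\sigma\lambda}+2D\sum_{\tau\in\Sigma}f_{\sigma\tau}\Big). \]
\end{itemize}
The maximal cells are critical precisely when $\LL=\Sigma$, so $D$ is well defined. Distinct loop-types give distinct hyperplanes $\alpha_p=0$ in the space of Taylor coefficients, and none of $A$, $\ell$, $E$ vanishes identically on the relevant hyperplane. Hence (G) is open and dense within (B). These generic conditions are also used in \cite{GNR}.

\section{Amplified steady state bifurcations}
\label{sec:bi}

\subsection{Solving the equation of one cell}

Write the steady state equation of cell $p$ as $F_p(x_p,z_p)=0$, where $z_p=\big((x_{\tau(p)})_{\tau\notin\LL_p},\lambda\big)$. Thus $F_p(x,z)$ is obtained from $f$ by putting $x\in\RR$ in every argument $\sigma\in\LL_p$ and treating the remaining arguments $z=((z_\tau)_{\tau\notin\LL_p},\lambda)$ as independent variables. Its linear part is
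\[ \alpha_px+\Lambda_p(z),\qquad\text{where}\quad \Lambda_p(z)=\sum_{\tau\notin\LL_p}a_\tau z_\tau+\ell\lambda . \]

\begin{lemma}
\label{lem:cell}
There are $0<\eta<\delta$ such that, for every cell $p$ and all $|z|<\eta$, the zeros of $F_p(\cdot,z)$ in $[-\delta,\delta]$ are as follows.
\begin{itemize}
\item[(i)] If $p$ is non-critical, there is exactly one zero. It is simple and satisfies
\[ x=-\Lambda_p(z)/\alpha_p+\OO(|z|^2). \]
\item[(ii)] If $p$ is critical, there are at most two zeros, and if there are two, they are simple. Every zero satisfies
\[ x^2=-\Lambda_p(z)/A+\OO(|z|^{3/2}). \]
If $F_p(0,z)/A<0$, there is one positive and one negative zero.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the implicit function theorem. For (ii), put $G=F_p/A$. Taylor's theorem gives
\begin{equation}
\label{eq:taylor}
G(x,z)=x^2+\Lambda_p(z)/A+\OO(|x|^3+|x||z|+|z|^2).
\end{equation}
For small $\delta$ there is $M>0$ such that
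\[ \partial_x^2G(x,z)>0\quad\text{and}\quad G(x,z)\ge\tfrac12x^2-M|z|\qquad\text{for } |x|,|z|\le\delta . \]
The first inequality gives the first claim. By the second, every zero is $\OO(|z|^{1/2})$, so at a zero the remainder in \eqref{eq:taylor} is $\OO(|z|^{3/2})$. The second inequality also gives $G(\pm\delta,z)>0$ once $\eta<\delta^2/(2M)$. The last claim now follows from the intermediate value theorem.
\end{proof}

A steady state $(x,\lambda)$ of \eqref{eq:net} is called \emph{small} if $|x|<\eta$ and $0<|\lambda|<\lambda_0$. The constant $\lambda_0\le\eta$ depends only on the network and $f$, and we decrease it finitely many times below. A \emph{branch} is a continuous family $x(\lambda)$ of small steady states, defined on an open interval with endpoint $0$, that tends to $0$ with $\lambda$.

\subsection{Root subnetworks}

\begin{lemma}
\label{lem:sync}
Let $\LL\neq\Sigma$. There are smooth functions
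\[ X(\lambda)=D\lambda+\OO(\lambda^2),\qquad Y(\lambda)=(D-E/A)\lambda+\OO(\lambda^2) \]
with the following property for $0<|\lambda|<\lambda_0$. Suppose that all inputs of a cell have the state $X(\lambda)$. If the cell is non-critical, the only solution of its equation in $[-\delta,\delta]$ is $X(\lambda)$. If it is critical, the solutions are $X(\lambda)$ and $Y(\lambda)\neq X(\lambda)$.
\end{lemma}

\begin{proof}
As $\sum_{\sigma}a_\sigma\ne0$, the implicit function theorem solves $f(X,\dots,X,\lambda)=0$ for $X(\lambda)$. This value solves the equation of any cell whose inputs have the state $X(\lambda)$. All critical cells have the same function $F_p$, and we may factor
\[ F_p\big(X(\lambda)+u,X(\lambda),\dots,X(\lambda),\lambda\big)=u\,k(u,\lambda) \]
with $k$ smooth. The chain rule gives $k(0,0)=0$, $\partial_uk(0,0)=A$ and $\partial_\lambda k(0,0)=E$. So $k=0$ has a smooth solution $u(\lambda)=-E\lambda/A+\OO(\lambda^2)$, and we put $Y=X+u$. By Lemma~\ref{lem:cell} there are no further solutions.
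\end{proof}

\begin{defi}
For a subnetwork $B$, let $\partial B$ be the set of non-maximal cells outside $B$ whose inputs all lie in $B$. The cells outside $B\cup\partial B$ are called \emph{driven}. If $\LL\ne\Sigma$, a \emph{root subnetwork} is a subnetwork $B$ that contains all maximal cells and for which every cell in $\partial B$ is critical. We allow $B=C$. If $\LL=\Sigma$, we declare $B=\emptyset$ to be the only root subnetwork, so that every cell is driven.\fin
\end{defi}

\begin{lemma}
\label{lem:root}
For every small steady state there is a unique root subnetwork $B$ with
\begin{equation}
\label{eq:root}
x_p=X(\lambda)\ \text{ for } p\in B,\qquad x_p=Y(\lambda)\ \text{ for } p\in\partial B .
\end{equation}
It is constant along every branch.
\end{lemma}

\begin{proof}
For $\LL=\Sigma$ the condition is empty, so let $\LL\ne\Sigma$. Let $B$ be the union of all subnetworks on which $x_p=X(\lambda)$. By Lemma~\ref{lem:sync} it contains the maximal cells. A cell $p\in\partial B$ has $x_p\neq X(\lambda)$, since $B\cup\{p\}$ is a subnetwork. By the same lemma, $p$ is critical and $x_p=Y(\lambda)$. Any other root subnetwork $B'$ with \eqref{eq:root} would lie in $B$, and a maximal element of $B\setminus B'$ would lie in $\partial B'$, contradicting $X(\lambda)\ne Y(\lambda)$.

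Finally, a cell whose inputs equal $X$ all along a branch cannot switch between $X$ and $Y$, by continuity. By induction, \eqref{eq:root} holds on the whole branch if it holds at one point.
\end{proof}

\subsection{Branches for the entire network}

\begin{defi}
A \emph{pattern} $(s,B,\varepsilon)$ consists of a sign $s=\pm1$, a root subnetwork $B$, and a sign $\varepsilon_p=\pm1$ for each critical driven cell $p$. Every small steady state has exactly one pattern, given by $s=\sgn\lambda$, by \eqref{eq:root}, and by $\varepsilon_p=\sgn x_p$. Here we set $\sgn0=1$.\fin
\end{defi}

To a pattern we attach integers $\mu_p$ and real numbers $D_p$ by the recursion in Table~\ref{tab:rec}. In it, $\nu_p$ is the largest value of $\mu_q$ over the inputs $q$ of $p$, or $0$ if there are none, and
\[
S_p=\begin{cases}
\displaystyle\sum_{\tau\notin\LL_p}a_\tau D_{\tau(p)}+s\ell&\text{if }\nu_p=0,\\[16pt]
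\displaystyle\sum_{\tau\notin\LL_p,\ \mu_{\tau(p)}=\nu_p}a_\tau D_{\tau(p)}&\text{if }\nu_p>0.
\end{cases}
\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|l}
Cell $p$ & $\mu_p$ & $D_p$\\ \hline
in $B$ & $0$ & $sD$\\
in $\partial B$ & $0$ & $s(D-E/A)$\\
driven, non-critical & $\nu_p$ & $-S_p/\alpha_p$\\
driven, critical & $\nu_p+1$ & $\varepsilon_p\sqrt{-S_p/A}$, defined only if $S_p/A<0$
\end{tabular}
\caption{Orders and leading coefficients of a pattern.}
\label{tab:rec}
\end{table}

We say that the recursion \emph{reaches} $p$ if $D_q$ is defined for all $q\nog p$. Only then are $S_p$ and $D_p$ computed. The pattern is \emph{feasible} if all $D_p$ are defined. It is \emph{obstructed} if the recursion reaches a critical driven cell with $S_p/A>0$. Otherwise it is \emph{degenerate}, and the recursion reaches a critical driven cell with $S_p=0$.

If $\LL\neq\Sigma$ and $p\notin B$, then $\mu_p+1$ is the largest number of critical cells outside $B$ on a path from $B$ to $p$. Indeed, both numbers are $1$ on $\partial B$. A driven cell has inputs outside $B$, and both numbers are found by maximizing over these inputs and adding $1$ if $p$ is critical.

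\begin{theorem}
\label{thm:main}
Assume \textup{(B)} and \textup{(G)}, and let $\lambda_0$ be sufficiently small.
\begin{itemize}
\item[(a)] For every feasible pattern $(s,B,\varepsilon)$ and $0<s\lambda<\lambda_0$, exactly one small steady state has this pattern. These steady states form a smooth branch with
\begin{equation}
\label{eq:asym}
x_p(\lambda)=D_p|\lambda|^{2^{-\mu_p}}+\OO\big(|\lambda|^{2^{1-\mu_p}}\big)\qquad\text{for all }p\in C.
\end{equation}
\item[(b)] No small steady state has an obstructed pattern.
\item[(c)] A branch that has a non-degenerate pattern at some $\lambda$ coincides on its domain with a branch from \textup{(a)}.
\end{itemize}
In particular, if no pattern is degenerate, the branches in \textup{(a)} contain all small steady states.
\end{theorem}

\begin{proof}
Fix a pattern and let $0<s\lambda<\lambda_0$. We prove the following by induction. If $D_p$ is defined, then the equations of the cells $q\noge p$ have exactly one small solution that agrees with the pattern, and this solution is smooth in $\lambda$ and satisfies \eqref{eq:asym}.

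Suppose that the recursion reaches $p$. The states of the cells $q\nog p$ are then determined, and it remains to solve $F_p(x_p,z_p)=0$. If $p\in B\cup\partial B$, the pattern prescribes $x_p$, and by Lemma~\ref{lem:sync} the prescribed value is a solution of the form \eqref{eq:asym}.

Let $p$ be driven and put $t=|\lambda|^{2^{-\nu_p}}$. An input $q$ with $\mu_q=\nu_p$ has the state $D_qt+\OO(t^2)$, and the other inputs have states $\OO(t^2)$. Likewise, $\lambda=st$ if $\nu_p=0$, and $\lambda=\OO(t^2)$ otherwise. Therefore
\[ z_p=\OO(t),\qquad \Lambda_p(z_p)=S_pt+\OO(t^2). \]
If $p$ is non-critical, Lemma~\ref{lem:cell}(i) gives the unique solution $x_p=D_pt+\OO(t^2)$, which is \eqref{eq:asym}. If $p$ is critical, Lemma~\ref{lem:cell}(ii) shows that every solution satisfies
\begin{equation}
\label{eq:square}
x_p^2=-(S_p/A)\,t+\OO(t^{3/2}).
\end{equation}
If $S_p/A>0$, this is impossible for small $\lambda_0$, which proves (b). If $S_p/A<0$, then
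\[ F_p(0,z_p)/A=(S_p/A)\,t+\OO(t^2)<0, \]
so there is exactly one solution of sign $\varepsilon_p$. Taking the square root in \eqref{eq:square} gives $x_p=D_p\sqrt t+\OO(t)$, which is \eqref{eq:asym}.

In all cases the solution tends to $0$ with $\lambda$, so $|x_p|<\eta$ after decreasing $\lambda_0$. It is a simple zero, and hence smooth in $\lambda$ by the implicit function theorem and uniqueness. This completes the induction and proves (a).

A branch as in (c) meets a branch from (a), by (a) and (b). Along the latter, the triangular Jacobian matrix is invertible because all the zeros are simple. So the set of $\lambda$ at which the two branches agree is open as well as closed.
\end{proof}

The case of critical maximal cells, \cite[Theorem~3.7]{GNR}, can be read off from the table.

\begin{cor}
\label{cor:max}
Suppose that the $m$ maximal cells are critical. Then the small steady states form exactly $2^m$ branches, all on the side $\lambda\ell/A<0$. They satisfy $x_p=D_p\sqrt{|\lambda|}+\OO(|\lambda|)$, where
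\[ D_p=\pm\sqrt{|\ell/A|}\quad\text{for $p$ maximal},\qquad
D_p=\frac{\sum_{\tau\notin\LL_p}a_\tau D_{\tau(p)}}{\sum_{\tau\notin\LL_p}a_\tau}\quad\text{otherwise}, \]
and the $m$ signs are chosen independently.
\end{cor}

\begin{proof}
The critical cells are exactly the maximal ones, and they have $\nu_p=0$ and $S_p=s\ell$. So the $2^m$ patterns with $s\ell/A<0$ are feasible and the others are obstructed. Every cell has $\mu_p=1$ and $-\alpha_p=\sum_{\tau\notin\LL_p}a_\tau$.
\end{proof}

\begin{remk}
Generically no $D_p$ in Corollary~\ref{cor:max} vanishes, as was expected in \cite[Remark~3.10]{GNR}. For fixed signs, $D_p/\sqrt{|\ell/A|}$ is a rational function of the unconstrained coefficients $a_\tau$, $\tau\ne\Id$. Give these the values $r,r^2,r^3,\dots$ and let $r\to\infty$. Each weighted average is dominated by its largest weight, so by induction the function tends to $\pm1$. It is therefore not identically zero.\fin
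\end{remk}

\begin{remk}
\label{rem:dict}
For non-critical maximal cells, part (a) with $s=1$ and $s=-1$ gives the super- and subcritical branches of \cite[Theorems~3.21 and~3.23]{GNR}. The choice $B=C$ gives the fully synchronous branch. In Tables~1 and~2 of that paper, row~1 is our row for $B$. Rows~2 and~3 are our third row, and rows~5 and~6 our fourth, split according to whether $\nu_p=0$. Row~4 is our row for $\partial B$, because
\[ D-\frac EA=\frac{\ell}{\sum_{\sigma\in\Sigma}a_\sigma}\Big(1+\frac2A\sum_{\sigma\in\LL,\,\tau\notin\LL}f_{\sigma\tau}\Big)-\frac1A\sum_{\sigma\in\LL}f_{\sigma\lambda}. \]
The inequalities assumed there are $S_p/A<0$. The conditions (L) and (SN) say that $S_p\neq0$ at driven cells. They exclude degenerate patterns, so part (c) gives the completeness statement \cite[Theorem~3.24]{GNR}. We need these conditions only at critical cells.

The theorems in \cite{GNR} assume that all $D_p$ are non-zero, which makes every rate in \eqref{eq:asym} exact. They add that no cell outside $B$ is synchronous with $B$. This follows from \eqref{eq:asym} if $\mu_p>0$ or $D_p\ne sD$, in particular on $\partial B$. For the remaining cells it cannot be seen at leading order. The appendix shows that it holds for generic $f$, though not for every $f$.\fin
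\end{remk}

\section{An example}
\label{sec:ex}

Consider the two networks with input maps $\Id,\sigma,\tau$ and vector fields
\[
\gamma^1_f=\begin{pmatrix}f(x_1,x_3,x_2,\lambda)\\ f(x_2,x_2,x_3,\lambda)\\ f(x_3,x_4,x_4,\lambda)\\ f(x_4,x_4,x_4,\lambda)\end{pmatrix},
\qquad
\gamma^2_f=\begin{pmatrix}f(x_1,x_2,x_3,\lambda)\\ f(x_2,x_2,x_3,\lambda)\\ f(x_3,x_4,x_4,\lambda)\\ f(x_4,x_4,x_4,\lambda)\end{pmatrix}.
\]
They differ only in the types of the two arrows into cell $1$. Let $a_{\Id}=0$, so that cells $1$ and $3$ are critical. By (G), $a_\sigma\ne0$ and $a_\sigma+a_\tau\ne0$. The root subnetworks are $C$, $\{2,3,4\}$ and $\{4\}$. The first two have no driven cells. They give the branches $(X,X,X,X)$ and $(Y,X,X,X)$ on both sides of $\lambda=0$. For $B=\{4\}$ we have $\partial B=\{3\}$, $\mu_2=0$ and $\mu_1=1$. With $c=-sE/A$, the table gives
\[ D_3=sD+c,\qquad D_2=sD-\frac{a_\tau}{a_\sigma}\,c . \]

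\paragraph{Case I.}
In the first network,
\[ S_1=a_\sigma D_3+a_\tau D_2+s\ell=\frac{a_\sigma^2-a_\tau^2}{a_\sigma}\,c . \]
If $a_\sigma\neq a_\tau$, this is non-zero and changes sign with $s$. Two patterns with $B=\{4\}$ are then feasible and two are obstructed. So there are exactly two further branches. They lie on the same side of $\lambda=0$, and on both of them $x_1$ grows like $\sqrt{|\lambda|}$.

\paragraph{Case II.}
In the second network,
\[ S_1=a_\sigma D_2+a_\tau D_3+s\ell=0 \]
for all these $f$. The conclusion of the classification fails as well. Let $x_4=X$ and $x_3=Y$, and let $x_2=\OO(|\lambda|)$ be given by Lemma~\ref{lem:cell}(i). Setting $x_1=x_2$ turns the equation of cell $1$ into that of cell $2$. On both sides of $\lambda=0$ we therefore have a branch with root subnetwork $\{4\}$ and $x_1=\OO(|\lambda|)$, although the path $4,3,1$ contains two critical cells. Hence the non-degeneracy hypothesis in Theorem~\ref{thm:main}(c), and in \cite[Theorem~3.24]{GNR}, cannot be replaced by genericity of $f$.

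\appendix
\section{Appendix}

Fix a critical loop-type $\LL\ne\Sigma$ and a root subnetwork $B$. The cells with $\mu_p=0$ form a subnetwork whose critical cells lie in $B\cup\partial B$. On any branch with root subnetwork $B$, their states $x_p(\lambda)$ arise from $X$ and $Y$ by repeated use of Lemma~\ref{lem:cell}(i). They therefore extend smoothly across $\lambda=0$. We call a function \emph{flat} if its Taylor series at $0$ vanishes. The perturbation used below is in the spirit of the rigidity arguments for equilibria in \cite{GST}.

\begin{prop}
For generic $f$, none of the functions $x_p-X$ with $p\notin B$ and $\mu_p=0$ is flat. In particular, $x_p(\lambda)\ne X(\lambda)$ for small $\lambda\neq0$. Here generic refers to an open and dense condition on finitely many Taylor coefficients.
\end{prop}

\begin{proof}
By implicit differentiation, each Taylor coefficient of $x_p-X$ is a rational function of finitely many Taylor coefficients of $f$, defined wherever (G) holds. So it suffices to find, for each $p$, one $f$ for which $x_p-X$ is not flat.

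For $p\in\partial B$ this follows from $E\neq0$. Otherwise $p$ is non-critical and has an input $\tau(p)\notin B$. Put $Q=\{q\notin B\mid q\nog p\}$. By induction we may choose $f$ such that no $x_q-X$ with $q\in Q$ is flat. If $x_p-X$ is flat, add to $f$, near the origin, the function
\[ h(y,\lambda)=\lambda\,\big(y_\tau-X(\lambda)\big)\prod_{q\in Q}\big(y_{\Id}-x_q(\lambda)\big). \]
It has no terms of degree below $3$, so (B) and (G) persist. It vanishes at the arguments of every cell $q\nog p$, so $X$ and the states of these cells are unchanged. Suppose that the new state of $p$ also had the Taylor series of $X$. Subtracting the old equation of $p$ from the new one would show that $\lambda\,(x_{\tau(p)}-X)\prod_{q\in Q}(X-x_q)$ is flat. This is impossible, since no factor is flat.
\end{proof}

\begin{remk}
Some condition beyond (G) and $D_p\ne0$ is needed here. Let cells $1,2,3,4$ have the arguments
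\[ (x_1,x_1,x_2,x_3),\quad (x_2,x_4,x_2,x_3),\quad (x_3,x_4,x_4,x_4),\quad (x_4,x_4,x_4,x_4), \]
and let $f(y_0,y_1,y_2,y_3,\lambda)=(y_0-\lambda)(y_0-2\lambda)+y_1+y_2-y_3-\lambda$. Then (B) and (G) hold, and $(\lambda,2\lambda,2\lambda,\lambda)$ is a branch with root subnetwork $\{4\}$ on which $x_1=x_4$.\fin
\end{remk}

\end{document}
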